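\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\dv}{div}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}

\begin{document}
\title{Regularity of stationary generalized Newtonian flows in the plane without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that stationary plane flows of shear thickening fluids with finite dissipation have a locally bounded shear rate, however fast or irregularly the viscosity grows. For potentials of class $C^2$ this gives interior $C^{1,\alpha}$ regularity, which was open even under the doubling condition. By duality we obtain the same conclusions for slow flows of shear thinning fluids with an arbitrary superlinear elliptic potential.
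\end{abstract}

{\bf MR Subject Classification:}\ \ 76 A 05, 35 B 65, 35 Q 35, 49 N 60.

\section{Introduction}

We study the interior regularity of weak solutions $u:\Omega\to\R^2$, $\pi:\Omega\to\R$ of the system
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
-\dv[T(\e(u))]+\kappa\,u^k\partial_ku+D\pi=f,\\[2pt]
\dv u=0
\end{array}
\right.
\end{equation}
in an open set $\Omega\subset\R^2$. It governs the velocity $u$ and the pressure $\pi$ of a generalized Newtonian fluid in steady motion under a force $f$. Here $\e(u)$ is the symmetric part of $Du$. We take $\kappa=1$ for the full equations and $\kappa=0$ for slow flows.

The stress is defined on the space $\Sy$ of trace free symmetric $2\times2$ matrices by
\begin{equation}\label{law}
T(\xi)=DH(\xi)=\mu(|\xi|)\xi,\qquad H(\xi)=h(|\xi|),\qquad h(t)=\int_0^ts\mu(s)\,ds .
\end{equation}
Our standing assumption on the viscosity $\mu$ is
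\begin{equation}
\begin{array}{l}
\mu:[0,\infty)\to(0,\infty)\text{ is continuous, and}\\
h'(t)=t\mu(t)\text{ is strictly increasing and unbounded.}
\end{array}\tag{A1}
\end{equation}
In addition we impose one of the two conditions
\begin{gather}
\text{(shear thickening)}\quad\mu\text{ is nondecreasing},\tag{A2}\\
\text{(shear thinning)}\quad\mu\text{ is nonincreasing}.\tag{A3}
\end{gather}

By a \emph{weak solution} we mean a solenoidal field $u\in L^1_{loc}$ with $\e(u)\in L^1_{loc}$ and locally finite dissipation, $T(\e(u)):\e(u)\in L^1_{loc}$, such that
\begin{equation}\label{weak}
\int_\Omega T(\e(u)):\e(\varphi)\,dx+\kappa\int_\Omega u^k\partial_ku\cdot\varphi\,dx=\int_\Omega f\cdot\varphi\,dx
\end{equation}
for all solenoidal $\varphi\in C_0^\infty(\Omega,\R^2)$. We allow $\kappa=1$ only under (A2), where Korn's inequality gives $u\in W^{1,2}_{loc}$. Since $h(t)\le th'(t)\le h(2t)$, finite dissipation is the same as $h(|\e(u)|)\in L^1_{loc}$ whenever $h$ is doubling, i.e.\ $h(2t)\le Ch(t)$. This is always the case under (A3).

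For systems whose potential depends on the modulus of the full gradient, everywhere regularity is due to Uhlenbeck \cite{Uh}, and Marcellini \cite{Ma} extended it to rapidly growing potentials. These proofs rest on a scalar differential inequality for the modulus of the gradient. No such inequality is available for $|\e(u)|$, and the plane theory of \eqref{sys} has relied on quantitative ellipticity instead. Kaplick\'y, M\'alek and Star\'a \cite{KMS} constructed $C^{1,\alpha}$ solutions for laws of power type. Diening, Kaplick\'y and Schwarzacher \cite{DKS} treated potentials with $th''(t)\simeq h'(t)$, including degenerate ones. Logarithmic laws were handled by Frehse and Seregin \cite{FrS} and by Fuchs and Seregin \cite{FS}. Bildhauer, Fuchs and Zhong \cite{BFZ} considered $(p,q)$-elliptic potentials with a bound on the gap between $p$ and $q$.

The results closest to ours are those of Fuchs \cite{Fu1} and of Breit and Fuchs \cite{BF}. They concern doubling shear thickening potentials for which $th''(t)/h'(t)$ is bounded by a suitable power of $1+t$. Fuchs \cite{Fu2} later constructed strong solutions for a large class of shear thickening potentials. Without an upper bound on $h''$, however, $C^1$ regularity has remained open even for doubling $h$. Our first theorem shows that neither a bound on $h''$ nor the doubling condition is needed.

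\begin{theorem}\label{t1}
Assume (A1) and (A2). Let $\kappa\in\{0,1\}$, let $f\in L^q_{loc}$ with $2<q<\infty$, and let $u$ be a weak solution of \eqref{sys}.
\begin{itemize}
\item[\rm(i)] We have $u\in W^{2,2}_{loc}$ and $\e(u)\in L^\infty_{loc}$.
\item[\rm(ii)] If $h\in C^2([0,\infty))$, then $u\in C^{1,1-2/q}_{loc}$.
\item[\rm(iii)] If $\kappa=0$, $B_{4R}\Subset\Omega$ and $L=\frac12\|\e(u)\|_{L^\infty(B_R)}$, then, with $T=T(\e(u))$,
\[
Lh'(L)\le C\biggl\{\frac1{R^2}\int_{B_{4R}}T:\e(u)\,dx+\frac1{\mu(0)}\Bigl(\frac1{R^2}\int_{B_{4R}}|T|\,dx\Bigr)^2+\frac{R^{2-4/q}}{\mu(0)}\|f\|_{L^q(B_{4R})}^2\biggr\}.
\]
The constant $C$ depends only on $q$, and in particular not on $\mu$.
\end{itemize}
\end{theorem}

Next we turn to shear thinning fluids. Here the difficulty is that $h$ may be arbitrarily close to linear growth, and $h''$ may be arbitrarily small on long intervals.

\begin{theorem}\label{t2}
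Assume (A1) and (A3), and let $u$ be a weak solution of \eqref{sys} with $\kappa=0$ and $f=0$. Then $\e(u)\in L^\infty_{loc}$. If $h\in C^2([0,\infty))$ and $h''>0$, then $u\in C^{1,\alpha}_{loc}$ for every $\alpha<1$.
\end{theorem}

For doubling potentials, Theorem \ref{t1} answers the question mentioned above.

\begin{corollary}\label{cor}
Let $h\in C^2([0,\infty))$ be doubling and satisfy (A1) and (A2), and let $f\in L^\infty_{loc}$. Every solenoidal field $u$ with $h(|\e(u)|)\in L^1_{loc}$ that satisfies \eqref{weak} belongs to $C^{1,\alpha}_{loc}$ for every $\alpha<1$.
\end{corollary}

In particular, the hypothesis $u\in C^1$ in the Liouville theorems of \cite{Fu3,Zh} holds for every solution of locally finite energy.

Let us comment on the scope of the theorems. Theorem \ref{t1} covers $h(t)=e^{t^2}-1$, any tower of exponentials, and viscosities with infinitely many arbitrarily steep and high steps. All our results are interior results. We do not treat non-monotone viscosities, nor the convective term in the shear thinning case.

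The proof of Theorem \ref{t1} is based on an energy estimate for the second derivatives. The usual way to continue is Widman's hole filling \cite{Wi}, but it needs a Lipschitz bound for $T$. We observe that a monotone function has such a bound at \emph{many} of its points. If $|\e(u)(x_0)|$ is very large, then the values of $|\e(u)|$ on circles shrinking to $x_0$ must pass through all these good levels. At each scale where a good level is met we can fill the hole. The resulting decay of energy shows that only a small set of good levels can be met, which is a contradiction. To deal with the regions where the stress is enormous, we use cut-off functions whose rotated gradient is a rigid motion between two well chosen circles. The use of well chosen spheres in nonuniformly elliptic problems is familiar from the work of Bella and Sch\"affner \cite{BS}. Theorem \ref{t2} follows from Theorem \ref{t1} by the classical duality between the stream function and the Airy stress function.

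We sum over repeated indices, and $B_r$ is a disc of radius $r$. The letters $C$ and $c$ denote positive constants which, unless we say otherwise, depend at most on $q$. We write $\mu_0=\mu(0)$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The divergence of a matrix field is taken row by row.

Section 2 collects the auxiliary results. Theorem \ref{t1} is proved in Section 3 and Theorem \ref{t2} in Section 4.

\section{Auxiliary Results}

\subsection{Properties of the stress tensor}

In this subsection we assume (A1) and (A2). For $\xi,\eta\in\Sy$ we have
\begin{equation}\label{mono}
(T(\xi)-T(\eta)):(\xi-\eta)\ge\tfrac12\bigl(\mu(|\xi|)+\mu(|\eta|)\bigr)|\xi-\eta|^2,
\end{equation}
because the two sides differ by $\frac12(\mu(|\xi|)-\mu(|\eta|))(|\xi|^2-|\eta|^2)$. In particular $H(\xi)-\frac{\mu_0}2|\xi|^2$ is convex. The convexity of $h$ gives
\begin{equation}\label{young}
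|T(\xi)|\,|\eta|\le T(\xi):\xi+h(|\eta|).
\end{equation}
The next lemma provides the good levels.

\begin{lemma}\label{levels}
For every $L>0$ there are numbers $K\ge1$ and $m\ge\mu_0$ with
\begin{equation}\label{mK}
m\ge cK^5\mu(L)
\end{equation}
such that the following holds with $\rho=L/K$. There are an interval $I=[t_0,t_0+3\rho]\subset[L,2L)$, on which $m\le\mu\le2m$, and a closed set $G\subset[t_0+\rho,t_0+2\rho]$ of measure $|G|\ge\rho/2$, such that
\begin{equation}\label{lip}
|T(\xi)-T(\xi_0)|\le8K\bigl(\mu(|\xi|)+m\bigr)|\xi-\xi_0|
\end{equation}
for all $\xi,\xi_0\in\Sy$ with $|\xi_0|\in G$.
\end{lemma}

\begin{proof}
Put $c_0=(1-2^{-1/5})/3$, $\rho_j=c_0L2^{-j/5}$, $s_0=L$ and $s_{j+1}=s_j+3\rho_j$. Then $s_j\uparrow2L$. Since $\mu(2L)<\infty$, there is a first index $j$ with $\mu(s_{j+1})\le2\mu(s_j)$. We take $t_0=s_j$, $\rho=\rho_j$ and $m=\mu(s_j)$. Then $K=2^{j/5}/c_0$ and $m\ge2^j\mu(L)$, which gives \eqref{mK}.

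Let $G$ be the set of $t\in[t_0+\rho,t_0+2\rho]$ such that
\[
|\mu(s)-\mu(t)|\le\frac{4m}{\rho}|s-t|\quad\text{for all }s\in I.
\]
The Stieltjes measure $d\mu$ has mass at most $m$ on $I$. The uncentered maximal operator on the line is of weak type $(1,1)$ with constant $2$. Hence $|G|\ge\rho/2$.

Now let $|\xi_0|\in G$. If $|\xi-\xi_0|\le\rho$, then $|\xi|\in I$ and
\[
|T(\xi)-T(\xi_0)|\le\mu(|\xi|)|\xi-\xi_0|+2L\bigl|\mu(|\xi|)-\mu(|\xi_0|)\bigr|\le\bigl(\mu(|\xi|)+8Km\bigr)|\xi-\xi_0|.
\]
If $|\xi-\xi_0|>\rho$, then $|\xi|$ and $|\xi_0|$ are at most $3K|\xi-\xi_0|$. Therefore $|T(\xi)|+|T(\xi_0)|\le3K(\mu(|\xi|)+2m)|\xi-\xi_0|$. In both cases \eqref{lip} follows.
\end{proof}

\subsection{Solenoidal fields in the plane}

For a solenoidal field $u$ we have $Du=\e(u)+\omega J$ with $\omega=\frac12(\partial_1u^2-\partial_2u^1)$. Conversely, let $E$ be an $\Sy$-valued distribution and $\omega$ a scalar distribution on a disc. Taking the curl of each row, we see that $E+\omega J$ is the gradient of a solenoidal field if and only if
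\begin{equation}\label{compat}
\dv E=JD\omega .
\end{equation}
In particular $|D^2u|\le C|D\e(u)|$. We also recall Korn's identity $\|D\varphi\|_{L^2}^2=2\|\e(\varphi)\|_{L^2}^2$ for solenoidal $\varphi\in W^{1,2}_0$.

\begin{lemma}\label{ext}
Let $u$ be smooth and solenoidal on $\overline B_r$, and let $x_1\in\partial B_r$. There is a smooth solenoidal field $v$ on $\overline B_r$ with $v=u$ on $\partial B_r$ and
\[
\sup_{B_r}|Dv-Du(x_1)|\le C\Bigl(r\int_{\partial B_r}|D^2u|^2\,ds\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
After scaling and subtracting an affine field, we may assume $r=1$, $u(x_1)=0$ and $Du(x_1)=0$. Write $u=JD\psi$ with $\psi(x_1)=0$, and put $N=\|D^2u\|_{L^2(\partial B_1)}$. All derivatives of $\psi$ of order at most three have $L^2(\partial B_1)$ norm at most $CN$. Hence the Fourier coefficients $a_n$ of $\psi$ and $b_n$ of $\partial_r\psi$ on $\partial B_1$ satisfy
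\[
\sum_n\bigl\{(1+|n|)^6|a_n|^2+(1+|n|)^4|b_n|^2\bigr\}\le CN^2 .
\]
The function
\[
\tilde\psi=\sum_n\Bigl[a_n+\tfrac12(|n|a_n-b_n)(1-|x|^2)\Bigr]|x|^{|n|}e^{in\vartheta}
\]
has the same boundary values and normal derivative as $\psi$. On $B_1$, the second derivatives of $|x|^{|n|}e^{in\vartheta}$ are bounded by $Cn^2$, and those of $(1-|x|^2)|x|^{|n|}e^{in\vartheta}$ by $C(1+|n|)$. The Cauchy--Schwarz inequality gives $|D^2\tilde\psi|\le CN$, and we take $v=JD\tilde\psi$.
\end{proof}

\subsection{Two iteration lemmas}

The first lemma is standard, see \cite[Chapter V, Lemma 3.1]{Gi}.

\begin{lemma}\label{iter}
Let $\Psi\ge0$ be bounded on $[1,2]$. If $\Psi(s)\le\frac12\Psi(t)+M(t-s)^{-5}$ whenever $1\le s<t\le2$, then $\Psi(1)\le CM$.
\end{lemma}

The second one allows us to fill the hole at some scales only.

\begin{lemma}\label{sum}
Let $(e_k)_{k\ge0}$ be a summable sequence of positive numbers. Let $\mathcal N$ be a set of indices such that $\sum_{j\ge k}e_j\le\Lambda e_k$ for all $k\in\mathcal N$. Then
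\[
\sum_{k\in\mathcal N}\sqrt{e_k}\le2\Bigl(\Lambda\sum_{j\ge0}e_j\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $s_k=\sum_{j\ge k}e_j$. For $k\in\mathcal N$ we have $\sqrt{s_k}-\sqrt{s_{k+1}}\ge e_k/(2\sqrt{s_k})\ge\frac12\sqrt{e_k/\Lambda}$. Now sum over $k$.
\end{proof}

\subsection{Uniformly elliptic systems}

\begin{lemma}\label{classical}
Let $T\in C^1(\Sy,\Sy)$ have a positive definite derivative. Let $u\in W^{1,2}_{loc}$ be solenoidal and satisfy \eqref{weak} with $\kappa=0$ and $f\in L^q_{loc}$, $2<q<\infty$. Suppose that either $DT$ is bounded and uniformly positive definite, or $\e(u)\in L^\infty_{loc}$. Then $u\in C^{1,1-2/q}_{loc}$. If $T$ and $f$ are smooth, then so is $u$.
\end{lemma}

This is a classical consequence of the linear theory of Giaquinta and Modica \cite{GM}. Difference quotients give $u\in W^{2,2}_{loc}$, and $\partial_ku$ solves a linear Stokes system with bounded elliptic coefficients and right hand side $\partial_kf$. Higher integrability then makes $Du$ continuous, since the dimension is two. The Morrey and Schauder estimates for linear Stokes systems give the rest.

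\section{Proof of Theorem \ref{t1}}

We assume (A1) and (A2) throughout this section. The proof consists of four a priori estimates and an approximation lemma.

In Lemmas \ref{cacc}--\ref{point} we suppose that $\mu$ is smooth and constant near $0$, and that $u,\pi,f$ are smooth on $\overline B_2=\overline B_2(0)$ and satisfy \eqref{sys} with $\kappa=0$. We abbreviate $\e=\e(u)$, $T=T(\e)$ and $\mu=\mu(|\e|)$. By \eqref{mono} and \eqref{compat},
\begin{equation}\label{W}
W:=\partial_kT:\partial_k\e\ge\mu|D\e|^2\ge c\mu|D^2u|^2 .
\end{equation}
For $p\in\{2,q\}$ we put
\[
M_p=\int_{B_2}T:\e\,dx+\frac1{\mu_0}\Bigl(\int_{B_2}|T|\,dx\Bigr)^2+\frac1{\mu_0}\|f\|_{L^p(B_2)}^2 .
\]

\begin{lemma}\label{cacc}
There is a fixed trilinear form $\mathcal B$ with the following property. If $0<a<b\le2$, $A=B_b\setminus\overline B_a$, $T_0\in\Sy$ and $\omega_0\in\R$, then
\begin{equation}\label{cac}
\begin{split}
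\int_{B_a}W\,dx\le{}&\frac C{b^2-a^2}\biggl\{\Bigl|\int_A\mathcal B(x,T-T_0,D\e)\,dx\Bigr|+b\int_{\partial A}|\omega-\omega_0||T-T_0|\,ds\\
&\qquad\qquad+b\int_A|f||\omega-\omega_0|\,dx\biggr\}+\frac C{\mu_0}\int_{B_b}|f|^2dx .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Write $\{y,z\}=\partial_1y\,\partial_2z-\partial_2y\,\partial_1z$. Since $T$ and $\e$ are symmetric and trace free, expanding $\dv T\cdot\dv\e$ and using \eqref{compat} gives
\begin{equation}\label{ident}
\tfrac12W=\dv T\cdot JD\omega-\{T_{11},\e_{12}\}+\{T_{12},\e_{11}\}.
\end{equation}
We multiply this by
\[
\zeta=\min\Bigl\{1,\frac{(b^2-|x|^2)_+}{b^2-a^2}\Bigr\}
\]
and integrate. Note that $D\zeta=-\lambda x$ on $A$, where $\lambda=2/(b^2-a^2)$, and $D\zeta=0$ elsewhere. For the first bracket we have
\[
\int\zeta\{T_{11},\e_{12}\}\,dx=-\int_A(T-T_0)_{11}\{\zeta,\e_{12}\}\,dx,
\]
and the second one is treated in the same way.

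Next, $\dv T=D\pi-f$, and $D\pi$ is orthogonal to $JD(\zeta(\omega-\omega_0))$. Hence
\[
\int\zeta\dv T\cdot JD\omega\,dx=-\int f\cdot JD\bigl(\zeta(\omega-\omega_0)\bigr)dx+\lambda\int_A(\omega-\omega_0)\dv T\cdot Jx\,dx .
\]
By the symmetry of $T-T_0$ we have $\dv T\cdot Jx=\dv((T-T_0)Jx)$. So the last integral equals
\[
\int_{\partial A}(\omega-\omega_0)\,n\cdot(T-T_0)Jx\,ds-\int_AD\omega\cdot(T-T_0)Jx\,dx .
\]
As $D\omega=-J\dv\e$, the last term and the two brackets add up to an expression $\lambda\int_A\mathcal B(x,T-T_0,D\e)\,dx$. Finally $\zeta|f||D\omega|\le\frac14\zeta W+C\zeta|f|^2/\mu_0$ by \eqref{W}, and \eqref{cac} follows.
\end{proof}

\begin{lemma}\label{energy}
We have $\int_{B_1}W\,dx\le CM_2$.
\end{lemma}

\begin{proof}
Let $\Psi(t)=\int_{B_t}W\,dx$, let $1\le s<t\le2$ and put $\tau=t-s$. By Fubini's theorem we can choose $a\in(s,s+\tau/3)$, $b\in(t-\tau/3,t)$ and a radial segment joining $\partial B_a$ to $\partial B_b$ such that the union $\Gamma$ of the two circles and the segment satisfies
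\[
\int_\Gamma W\,ds\le\frac C\tau\Psi(t),\qquad\int_{\partial A}|T|\,ds\le\frac C\tau\int_{B_2}|T|\,dx .
\]
Let $\omega_0$ be one of the values of $\omega$ on $\Gamma$. We integrate $D\omega$ along $\Gamma$ and then along rays. By \eqref{W} this gives
\[
\sup_\Gamma|\omega-\omega_0|+\|\omega-\omega_0\|_{L^2(A)}\le C\Bigl(\frac{\Psi(t)}{\mu_0\tau}\Bigr)^{1/2}.
\]
Moreover $|T||D\e|\le(T:\e)^{1/2}W^{1/2}$. So \eqref{cac} with $T_0=0$ yields
\[
\Psi(s)\le C\tau^{-5/2}\bigl(M_2\Psi(t)\bigr)^{1/2}+CM_2\le\tfrac12\Psi(t)+CM_2\tau^{-5},
\]
and Lemma \ref{iter} applies.
\end{proof}

The next lemma is the hole filling estimate at a good level. It requires $Du$ to be close to a constant matrix on two circles only.

\begin{lemma}\label{hole}
Let $L,K,\rho,m,G$ be as in Lemma \ref{levels}, let $0<a\le b/2\le1/2$ and $A=B_b\setminus\overline B_a$. Let $P=\xi_0+\omega_0J$ with $\xi_0\in\Sy$ and $|\xi_0|\in G$. Suppose that, for some $\delta>0$,
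\begin{gather}
|Du-P|\le\delta\ \text{ on }\partial A,\qquad b\int_{\partial B_b}|D^2u|^2ds\le\delta^2,\label{h1}\\
\int_AW\,dx+\frac1{\mu_0}\int_{B_b}|f|^2dx\le m\delta^2.\label{h2}
\end{gather}
There is an absolute constant $c_1\in(0,\frac12)$ such that $K\delta\le c_1\rho$ implies
\[
\int_{B_a}W\,dx\le CK^3m\delta^2 .
\]
\end{lemma}

\begin{proof}
Put $T_0=T(\xi_0)$ and $\Theta=(\mu+m)|\e-\xi_0|^2$. We will use repeatedly that $m\le\mu\le2m$ wherever $|\e-\xi_0|\le\rho$.

We first estimate the first derivatives. By \eqref{h1} and Lemma \ref{ext} there is a solenoidal field $v$ with $v=u$ on $\partial B_b$ and $|Dv-P|\le C\delta$ in $B_b$. We test the equation with $u-v$ and use \eqref{mono} and \eqref{lip}. This gives
\begin{equation}\label{first}
\frac12\int_{B_b}\Theta\,dx\le\int_{B_b}CK\delta(\mu+m)|\e-\xi_0|\,dx+\int_{B_b}f\cdot(u-v)\,dx .
\end{equation}
Where $|\e-\xi_0|>\rho$, the first integrand on the right is at most $Cc_1\Theta\le\Theta/8$, provided $c_1$ is small. Elsewhere it is at most $\Theta/8+CK^2m\delta^2$ by Young's inequality. From \eqref{h2} and $\mu_0\le m$ we get $\|f\|_{L^2(B_b)}\le m\delta$. By the inequalities of Poincar\'e and Korn, the last integral in \eqref{first} is therefore at most
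\[
Cm\delta b\bigl(\|\e-\xi_0\|_{L^2(B_b)}+b\delta\bigr)\le\frac18\int_{B_b}\Theta\,dx+Cmb^2\delta^2 .
\]
We absorb these terms and apply Korn's identity to $u-v$ once more, to obtain
\begin{equation}\label{theta}
\int_{B_b}\Theta\,dx\le CK^2mb^2\delta^2,\qquad\|\omega-\omega_0\|_{L^2(B_b)}\le CKb\delta .
\end{equation}

Now we estimate the terms in \eqref{cac}. Let $\chi$ be a fixed smooth function with $0\le\chi\le1$, $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. We split
\[
\e-\xi_0=Y+Z,\qquad Y=\chi\bigl(|\e-\xi_0|/\rho\bigr)(\e-\xi_0).
\]
Then $|DY|+|DZ|\le C|D\e|$ and
\begin{equation}\label{split}
\mathcal B(x,T-T_0,D\e)=\mathcal B(x,T-T_0,DY)+\mathcal B(x,T,DZ)-\mathcal B(x,T_0,DZ).
\end{equation}
On the support of $DY$ we have $\mu\ge m$, and we use \eqref{lip}. On the support of $Z$ we have $|\e-\xi_0|\ge\rho/2$, hence $|\e|\le5K|\e-\xi_0|$. In view of \eqref{W}, these two facts give
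\[
|T-T_0||DY|+|T||DZ|\le CK(\Theta W)^{1/2}.
\]
In the last term of \eqref{split} we integrate by parts. There is no boundary term, since $\delta<\rho/2$ and so $Z=0$ on $\partial A$. The new integrand is bounded by
\[
C|T_0||Z|\le CmL\,\frac{|\e-\xi_0|^2}{\rho}\le CK\Theta .
\]
Using \eqref{h2} and \eqref{theta} we arrive at
\[
\Bigl|\int_A\mathcal B(x,T-T_0,D\e)\,dx\Bigr|\le CKb\int_A(\Theta W)^{1/2}dx+CK\int_A\Theta\,dx\le CK^3mb^2\delta^2 .
\]
On $\partial A$ we have $|\omega-\omega_0|\le\delta$ and $|T-T_0|\le CKm\delta$. Together with \eqref{theta}, this shows that the other two terms in the braces of \eqref{cac} are at most $CKmb^2\delta^2$. The last term of \eqref{cac} is at most $Cm\delta^2$. Since $b^2-a^2\ge\frac34b^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{point}
The number $L=\frac12|\e(u)(0)|$ satisfies $Lh'(L)\le CM_q$.
\end{lemma}

\begin{proof}
We may assume $L>0$, so that $M_q>0$. Suppose that
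\begin{equation}\label{contra}
\mu(L)L^2>C_*M_q .
\end{equation}
We show that this is impossible if $C_*$ is large, depending only on $q$. The constants $C$ below do not depend on $C_*$. Take $K,\rho,m,I,G$ from Lemma \ref{levels}, and for $k\ge0$ put
\[
U_k=B_{4^{-k}}\setminus B_{4^{-k-2}},\qquad e_k=\int_{U_k}W\,dx+4^{-k(2-4/q)}M_q,\qquad\delta_k=\Bigl(\frac{e_k}m\Bigr)^{1/2}.
\]
H\"older's inequality gives $\mu_0^{-1}\int_{B_{4^{-k}}}|f|^2dx\le Ce_k$. By Lemma \ref{energy}, \eqref{mK} and \eqref{contra},
\begin{equation}\label{small}
\sum_{k\ge0}\delta_k^2\le\frac{CM_q}m\le\frac{CL^2}{C_*K^5}=\frac{C\rho^2}{C_*K^3}.
\end{equation}

Choose radii $r_k\in(4^{-k}/2,4^{-k})$ with
\[
r_k\int_{\partial B_{r_k}}W\,ds\le C\int_{B_{4^{-k}}\setminus B_{4^{-k}/2}}W\,dx .
\]
For $k=0$ we require in addition that $\int_{\partial B_{r_0}}T:\e\,ds\le CM_q$. Then join $\partial B_{r_{k+1}}$ to $\partial B_{r_k}$ by a radial segment, chosen so that the union $\Gamma_k$ of the two circles and the segment satisfies
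\begin{equation}\label{gamma}
r_k\int_{\Gamma_k}W\,ds\le Ce_k .
\end{equation}
The set $\Gamma_k$ is connected and has length at most $Cr_k$.

Let $d=\min\{t_0+3\rho,\max\{t_0,|\e|\}\}$ be the truncation of $|\e|$ to $I$. Since $\mu\ge m$ on $I$, the derivative of $d$ along $\Gamma_k$ is bounded by $(W/m)^{1/2}$. By \eqref{gamma}, the image $d(\Gamma_k)$ is therefore an interval of length at most $C\delta_k$. Consecutive intervals intersect. If $C_*$ is large, then \eqref{contra} and the choice of $r_0$ show that $|\e|<L$ somewhere on $\partial B_{r_0}$, so $t_0\in d(\Gamma_0)$. Since $|\e(0)|=2L$, we have $d=t_0+3\rho$ on $\Gamma_k$ for large $k$. Thus the intervals $d(\Gamma_k)$ cover $I$. With $\mathcal N=\{k:d(\Gamma_k)\cap G\ne\emptyset\}$ we conclude that
\begin{equation}\label{cover}
\frac\rho2\le|G|\le C\sum_{k\in\mathcal N}\delta_k .
\end{equation}

Let $k\in\mathcal N$, and take $x_k\in\Gamma_k$ with $|\e(x_k)|\in G$. For large $C_*$, \eqref{small} shows that $d(\Gamma_k)$ lies in the interior of $I$. Hence $\mu\ge m$ on all of $\Gamma_k$, and \eqref{W} and \eqref{gamma} give
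\[
r_k\int_{\Gamma_k}|D^2u|^2ds\le C\delta_k^2,\qquad|Du-Du(x_k)|\le C\delta_k\ \text{ on }\Gamma_k .
\]
So \eqref{h1} and \eqref{h2} hold with $a=r_{k+1}$, $b=r_k$, $P=Du(x_k)$ and $\delta=C\delta_k$. The condition $K\delta\le c_1\rho$ follows from \eqref{small} for large $C_*$. Lemma \ref{hole} now gives $\int_{B_{r_{k+1}}}W\,dx\le CK^3e_k$. Since $B_{4^{-k}}= B_{r_{k+1}}\cup U_k$, we get
\[
\sum_{j\ge k}e_j\le2\int_{B_{4^{-k}}}W\,dx+C4^{-k(2-4/q)}M_q\le CK^3e_k\qquad(k\in\mathcal N).
\]
By Lemma \ref{sum} and \eqref{small},
\[
\sum_{k\in\mathcal N}\delta_k\le C\Bigl(K^3\sum_{k\ge0}\delta_k^2\Bigr)^{1/2}\le\frac{C\rho}{\sqrt{C_*}} .
\]
For large $C_*$ this contradicts \eqref{cover}.
\end{proof}

We now drop the smoothness assumptions. Approximation by Dirichlet problems would control the energy but not the dissipation. We therefore leave the amplitude of the boundary data free.

\begin{lemma}\label{approx}
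Let $u$ be a weak solution of \eqref{sys} with $\kappa=0$ in a neighbourhood of $\overline B_4$.
\begin{itemize}
\item[\rm(a)] If $f\in L^q(B_4)$, then $\e(u)\in W^{1,2}(B_1)\cap L^\infty(B_1)$, and the estimate of Theorem \ref{t1}(iii) holds with $R=1$.
\item[\rm(b)] If $f\in L^{16/9}(B_4)$, then $\e(u)\in L^3(B_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Integrals and norms are taken over $B_4$ unless indicated. Let $V$ be the space of solenoidal fields in $W^{1,2}_0(B_4,\R^2)$, and put $T=T(\e(u))$.

\emph{Step 1.} We claim that
\begin{equation}\label{test}
\int T:\e(\varphi)\,dx=\int f\cdot\varphi\,dx
\end{equation}
whenever $\varphi\in V$ and $h(\gamma|\e(\varphi)|)\in L^1$ for some $\gamma>0$. This is the usual modular approximation, cf.\ \cite{Go}. Extend $\varphi$ by zero, take $\lambda_j\uparrow1$, and mollify $\lambda_j\varphi(x/\lambda_j)$. We obtain solenoidal fields $\varphi_j\in C_0^\infty(B_4,\R^2)$ converging to $\varphi$ in $W^{1,2}$. By Jensen's inequality, the functions $h(\gamma|\e(\varphi_j)|)$ are dominated by a sequence which converges in $L^1$. By \eqref{young}, the functions $T:\e(\varphi_j)$ are then uniformly integrable, and \eqref{test} follows from \eqref{weak}.

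\emph{Step 2.} The space $X=\{t\e(u)+\e(\varphi):t\in\R,\ \varphi\in V\}$ is closed in $L^2(B_4,\Sy)$. Define
\[
\ell\bigl(t\e(u)+\e(\varphi)\bigr)=t\int T:\e(u)\,dx+\int f\cdot\varphi\,dx .
\]
Suppose that $E=t\e(u)+\e(\varphi)$ satisfies $H(E)\in L^1$. By convexity, Step 1 applies to $\varphi$ with $\gamma=1/(1+|t|)$, so the right hand side equals $\int T:E\,dx$. The case $E=0$ shows that $\ell$ is well defined. It is bounded on $X$, because it is bounded on the closed subspace $\e(V)$ of codimension at most one.

Fix a bounded linear map $\Pi:X\to V$ with $\Pi\e(\varphi)=\varphi$ for $\varphi\in V$. For $g\in L^{4/3}$ and $E\in X$ put
\[
\ell_g(E)=\ell(E)+\int(g-f)\cdot\Pi E\,dx,\qquad\mathcal F_g(E)=\int H(E)\,dx-\ell_g(E).
\]
The functional $\mathcal F_g$ is lower semicontinuous and uniformly convex, so it has a unique minimizer $E_g\in X$. We have seen that $\ell_f(E)=\int T:E\,dx$ whenever $\mathcal F_f(E)<\infty$. Hence the convexity of $H$ gives $E_f=\e(u)$. Uniform convexity also gives $\mu_0\|E_g-E_f\|_{L^2}^2\le(\ell_g-\ell_f)(E_g-E_f)$, and so
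\begin{equation}\label{stab}
\|E_g-\e(u)\|_{L^2}\le C'\|g-f\|_{L^{4/3}} .
\end{equation}
Here and below, $C'$ may depend on $u$, $f$ and $\mu$, but not on $g$.

\emph{Step 3.} Let $g\in L^p$ with $p\in\{2,q\}$, and take smooth $g_n\to g$ in $L^p$. Let $\mu_n(t)$ be the average of $\mu(\min\{n,(t-s/n)_+\})$ over $s$, with respect to a fixed smooth probability density supported in $(1,2)$. Then $\mu_n$ is smooth, nondecreasing, equal to $\mu_0$ near $0$ and constant for large $t$. Moreover $\mu_n\uparrow\mu$ locally uniformly. Let $H_n$ and $T_n$ correspond to $\mu_n$ as in \eqref{law}, and let $E^n$ minimize
\[
\mathcal F^n(E)=\int H_n(E)\,dx-\ell_{g_n}(E)\quad\text{on }X.
\]
Since $\mathcal F^n(E^n)\le0$, the sequence $E^n$ is bounded in $L^2$. For each fixed $k$, the integral of $H_k$ is weakly lower semicontinuous, and $H_n\ge H_k$ for $n\ge k$. Letting $k\to\infty$ we find $\liminf\mathcal F^n(E^n)\ge\mathcal F_g(E_g)$. On the other hand $\limsup\mathcal F^n(E_g)\le\mathcal F_g(E_g)$. Therefore
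\[
\frac{\mu_0}2\|E^n-E_g\|_{L^2}^2\le\mathcal F^n(E_g)-\mathcal F^n(E^n)\to0 .
\]

Write $E^n=\e(u_n)$ with $u_n\in\R u+V$. The Euler equation reads $\int T_n(E^n):E\,dx=\ell_{g_n}(E)$ for $E\in X$. Taking $E\in\e(V)$, we see that $u_n$ solves \eqref{sys} with $\kappa=0$, stress $T_n$ and force $g_n$. By Lemma \ref{classical}, $u_n$ is smooth in $B_4$. Taking $E=E^n$, we get
\begin{equation}\label{diss}
\int T_n(E^n):E^n\,dx\to\ell_g(E_g).
\end{equation}
For every $N>0$ we have
\begin{equation}\label{equi}
|T_n(E^n)|\le h'(N)+N^{-1}T_n(E^n):E^n .
\end{equation}
Hence the stresses $T_n(E^n)$ are uniformly integrable, and they converge to $T(E_g)$ in $L^1$. Now Lemma \ref{energy} and \eqref{W}, combined with \eqref{stab}--\eqref{equi}, give in the limit
\begin{equation}\label{H1}
\|E_g\|_{W^{1,2}(B_1)}\le C'\bigl(1+\|g\|_{L^2}\bigr)\qquad\text{if }\|g\|_{L^{4/3}}\le\|f\|_{L^{4/3}} .
\end{equation}

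\emph{Step 4.} To prove (a) we take $g=f$ and $p=q$. Then \eqref{H1} gives $\e(u)\in W^{1,2}(B_1)$. The limit in \eqref{diss} is $\int T:\e(u)\,dx$, and $T_n(E^n)\to T$ in $L^1$. We apply Lemma \ref{point} to $u_n$ on the discs $B_2(x)$, $x\in B_1$. Its constant does not depend on $n$. Passing to a subsequence along which $E^n\to\e(u)$ almost everywhere, we obtain the estimate of Theorem \ref{t1}(iii).

To prove (b), let $\lambda\ge1$, and let $g=f$ where $|f|\le\lambda^3$ and $g=0$ elsewhere. Since $f\in L^{16/9}$,
\[
\|g\|_{L^2}\le C'\lambda^{1/3},\qquad\|g-f\|_{L^{4/3}}\le C'\lambda^{-1}.
\]
By \eqref{stab}, \eqref{H1} and Sobolev's inequality,
\[
\bigl|\{x\in B_1:|\e(u)|>2\lambda\}\bigr|\le\lambda^{-2}\|E_g-\e(u)\|_{L^2}^2+\lambda^{-6}\|E_g\|_{L^6(B_1)}^6\le C'\lambda^{-4}.
\]
Hence $\e(u)\in L^3(B_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $\kappa=0$, then $R^{-1}u(x_0+Rx)$ solves the same system with the force $Rf(x_0+Rx)$. So Lemma \ref{approx}(a) and \eqref{compat} give (iii), and also (i) for $\kappa=0$.

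If $\kappa=1$, we regard $u$ as a slow flow with the force $\tilde f=f-u^k\partial_ku$. Since $u\in W^{1,2}_{loc}$, we have $\tilde f\in L^{16/9}_{loc}$. Lemma \ref{approx}(b) and Korn's inequality give $u\in W^{1,3}_{loc}$. Thus $u$ is locally bounded, and $\tilde f\in L^{\min\{q,3\}}_{loc}$. Now the case $\kappa=0$ yields (i), and it follows that $\tilde f\in L^q_{loc}$.

Finally let $h\in C^2([0,\infty))$. Then $T\in C^1(\Sy,\Sy)$, and $DT$ is positive definite by \eqref{mono}. So (ii) follows from (i) and Lemma \ref{classical}.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Assume (A1) and (A3). Then $h'$ is a homeomorphism of $[0,\infty)$, and we can define a new viscosity $\mu^*$ by
\[
\mu^*\bigl(h'(t)\bigr)=\frac1{\mu(t)},\qquad t\ge0 .
\]
It is continuous, positive and nondecreasing, so it satisfies (A1) and (A2). The corresponding stress $T^*(\xi)=\mu^*(|\xi|)\xi$ is the inverse of $T$.

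\begin{lemma}\label{dual}
Let $u$ be as in Theorem \ref{t2}, and let $B\Subset\Omega$ be a disc. There is a weak solution $v$ of \eqref{sys} in $B$, with stress $T^*$, $\kappa=0$ and $f=0$, such that $\e(v)=JT(\e(u))$.
\end{lemma}

\begin{proof}
Put $T=T(\e(u))$. By (A3) we have $|T|^2\le\mu_0\,T:\e(u)$, so $T\in L^2(B)$. By \eqref{weak} there is a pressure $\pi\in L^2(B)$ with $\dv T=D\pi$. Left multiplication by $J$ is an isometry of $\Sy$, and it commutes with the divergence. Hence $\dv(JT)=JD\pi$. By \eqref{compat} there is a solenoidal field $v\in W^{1,2}(B,\R^2)$ with
\[
Dv=JT+\pi J .
\]
Then $\e(v)=JT$ and $T^*(\e(v))=J\e(u)$. In particular $T^*(\e(v)):\e(v)=T:\e(u)\in L^1(B)$. Applying \eqref{compat} to $u$, we find in the sense of distributions
\[
\dv[T^*(\e(v))]=J\dv\e(u)=-D\omega .
\]
The right hand side is a gradient, so $v$ satisfies \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
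By Lemma \ref{dual} and Theorem \ref{t1}(i), the function $|\e(v)|=h'(|\e(u)|)$ is locally bounded in $B$. Since $h'$ is increasing and unbounded, $\e(u)$ is locally bounded. Korn's inequality then gives $u\in W^{1,2}_{loc}$. If $h\in C^2([0,\infty))$ and $h''>0$, then $T$ is of class $C^1$, and $DT(\xi)$ has the positive eigenvalues $h''(|\xi|)$ and $\mu(|\xi|)$. Lemma \ref{classical}, with $q$ arbitrarily large, completes the proof.
\end{proof}

\end{document}
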